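\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{abs}{\par\noindent\textbf{Abstract.}\enspace\ignorespaces}{\par}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Critical sampling and Riesz bases in operator orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abs}
We study how far an operator orbit frame can be thinned when the
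retained vectors may be rescaled. Let $m_A(R)$ be the number of
eigenvalues of $A$ of modulus at most $e^{-1/R}$. For one orbit of a
positive operator, Wu showed that $m_A(R)-O(1)$ observations up to time
$R$ are necessary and that $(1+\eta)m_A(R)+O_\eta(1)$ suffice.
Krishtal and Wu then removed $\eta$ by means of total positivity.

We assume only that the root vectors of $A$ are complete and that
$m_A(2R)-m_A(R)$ is bounded. Then every frame formed by finitely or
countably many orbits contains, after normalization, a Riesz basis with
$m_A(R)+O(1)$ members up to time $R$. The operator need not be normal.
If it is normal, the basis can be found inside any prescribed weighted
sampling frame. The main tool is the theorem that every frame indexed
by $\Z$ with an exponentially decaying Gram matrix contains a Riesz
basis.

The hypothesis on $m_A$ is sharp. For a given summable sequence of
decay rates, $m_A(R)+O(1)$ is the optimal count for all corresponding
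single orbits of normal operators if and only if this hypothesis holds.
Finally, arbitrarily slow growth of $m_A(2R)-m_A(R)$ allows a single
orbit frame that contains no rescaled Riesz basis, even at real times.
\end{abs}

\section{Introduction}
\label{sec:introduction}

Throughout, $H$ is a separable complex Hilbert space of infinite
dimension, inner products are conjugate linear in the second argument,
and $\N_0=\{0,1,2,\ldots\}$. A countable family $(v_k)$ is a frame with
bounds $\alpha,\beta>0$ if
$\alpha\|x\|^2\le\sum_k|\langle x,v_k\rangle|^2\le\beta\|x\|^2$ on $H$.
It is a Riesz sequence with these bounds if
$\alpha\|c\|^2\le\|\sum_kc_kv_k\|^2\le\beta\|c\|^2$ for finitely
supported $c$. A complete Riesz sequence is a Riesz basis.

Let $A$ be a bounded operator on $H$, let $(f_i)_{i\in J}$ be finitely
or countably many generating vectors, and put
$Cx=(\langle x,f_i\rangle)_{i\in J}$. We use the terminology of
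\cite{Wu}. The pair $(A,C)$ is an observable system with bounds $a,b>0$
if
\[
 a\|x\|^2\le\sum_{n\ge0}\|CA^nx\|^2\le b\|x\|^2,\qquad x\in H.
\]
In other words, the vectors $f_{n,i}=(A^n)^*f_i$ form a frame. Such
frames are the basic object of dynamical sampling \cite{ACMT}. They can
be very redundant. For one orbit of a positive injective operator, one
may keep only an arithmetic progression of times \cite{CHPS}, or a
bounded perturbation of it \cite{KM}. Related results for operators
with Jordan blocks are given in \cite{BDC}.

With weights, much sparser sets become possible. A sampling design is a
measure $\mu=\sum_{t\in T}w_t\delta_t$ with $w_t>0$ and
$T\subset[0,\infty)$ locally finite. It is an integer design if
$T\subset\N_0$. Other real times are considered only for normal $A$.
The design is admissible if $(\sqrt{w_t}f_{t,i})_{t\in T,\,i\in J}$ is
a frame. Put $N_\mu(R)=\#(T\cap[0,R])$, and let $m_A(R)$ be the number
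of eigenvalues with $|\lambda|\le e^{-1/R}$, counted with algebraic
multiplicity. The function used in \cite{Wu} omits the eigenvalue zero,
which changes the count by a constant.

For one orbit of a positive operator, Wu \cite[Theorem~3.5]{Wu} proved
that every admissible design has $N_\mu(R)\ge m_A(R)-O_\mu(1)$, and that
for each $\eta>0$ some admissible integer design has
$N_\mu(R)\le(1+\eta)m_A(R)+O_\eta(1)$. The critical count
$N_\mu(R)=m_A(R)+O(1)$ was reached there for special spectra. Krishtal
and Wu \cite{KW} reached it, with a Riesz basis, for every single orbit
frame of a positive operator. Their proof selects nodes by an
alternation argument for a totally positive kernel, and so it depends
on positivity of the spectrum and on scalar observations. They also
found a normal operator with $m_A(R)\asymp R/\log^2R$ for which every
admissible design has $N_\mu(R)\ge c_\mu R/\log R$. For normal
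operators satisfying an angular condition, \cite[Theorem~6.1]{Wu}
bounds the count by a multiple of the number of occupied spectral
bands.

We show that the critical count is governed by the moduli of the
eigenvalues rather than by positivity. Our hypothesis is
\begin{equation}\label{eq:B}\tag{B}
 \text{the root vectors of $A$ span $H$, $m_A$ is finite, and }
 \sup_{R>0}\bigl(m_A(2R)-m_A(R)\bigr)<\infty.
\end{equation}
It holds automatically for finitely many orbits of a self-adjoint
operator, or of a normal operator with spectrum in finitely many Stolz
domains (Lemma~\ref{lem:angular}). For $\Sigma\subset[0,\infty)\times J$,
write $N_\Sigma(R)=\#\{(t,i)\in\Sigma:t\le R\}$.

Our first main result, Theorem~\ref{thm:integer}, states that under
\eqref{eq:B} there is a set $\Sigma\subset\N_0\times J$ such that
\[
 \bigl(f_{n,i}/\|f_{n,i}\|\bigr)_{(n,i)\in\Sigma}
 \text{ is a Riesz basis}
 \qquad\text{and}\qquad N_\Sigma(R)=m_A(R)+O(1).
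\]
The operator need not be normal, and $J$ may be infinite. For a single
orbit one can use the weights $n+1$, and every admissible integer design
has $N_\mu(R)\ge m_A(R)-O_\mu(1)$. If $A$ is normal, then $\Sigma$ can
be chosen inside $T\times J$, where $T$ is the support of an arbitrary
admissible real design (Theorem~\ref{thm:subdesign}). Even for one
positive orbit this goes beyond the existence theorem of \cite{KW},
since the available times are prescribed.

Our second main result identifies the range of the critical count. Fix
the moduli of the eigenvalues. The lower bound $m_A(R)-O(1)$ is valid
and attained for all single orbit frames of normal operators with these
moduli if and only if $m_A(2R)-m_A(R)$ is bounded
(Theorem~\ref{thm:range}). The Riesz basis statement also fails as soon
as this difference is allowed to grow, however slowly
(Theorem~\ref{thm:no-basis}). That example is built from the set of
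Kozma, Nitzan, and Olevskii \cite{KNO}.

The positive results rest on Theorem~\ref{thm:localized}: a frame
indexed by $\Z$ whose Gram matrix decays exponentially contains a Riesz
basis. General frames need not contain one \cite{CC,Seip}. Balan,
Casazza, and Landau \cite{BCL} showed that localized frames have
subframes of redundancy $1+\varepsilon$; see also \cite{BV}. The
Balian--Low theorem prevents the choice $\varepsilon=0$ over $\Z^2$.
To our knowledge, the positive answer over $\Z$ is new. We select
vectors in a sparse sequence of windows in such a way that the gaps
between the windows almost decouple. The selection in a window comes
from a determinantal probability measure \cite{Lyons}. That it should
separate the two sides of the window was suggested by the rigidity
argument of Ghosh and Peres \cite{GP}. The estimate itself uses
exponential weights in the manner of McBryan and Spencer \cite{MS} and
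of Koma and Tasaki \cite{KT}.

Section~\ref{sec:bands} collects facts about spectral bands.
Section~\ref{sec:localized} concerns localized frames and does not
involve orbits. Section~\ref{sec:critical} proves the critical sampling
theorems, and Section~\ref{sec:unbounded} shows that their hypothesis
is sharp.

\section{Operator orbits and spectral bands}
\label{sec:bands}

We restate \eqref{eq:B} in terms of dyadic annuli and verify it for a
class of normal operators. For normal $A$, real powers are taken with
$\arg z\in(-\pi,\pi]$, $A^0=I$, and $0^t=0$ for $t>0$. We write
$f_{t,i}=(A^t)^*f_i$.

Let $(A,C)$ be observable and put $S=\sum_{n\ge0}(A^n)^*C^*CA^n$.
Shifting the summation index gives
\begin{equation}\label{eq:stein}
 C^*C=S-A^*SA,\qquad
 \sum_{n\ge N}\|CA^nx\|^2=\langle SA^Nx,A^Nx\rangle .
\end{equation}
Hence $A^N\to0$ strongly, and all eigenvalues lie in the open unit
disk. Put $h_t(\sigma)=\sigma(1-\sigma)^t$. If $e$ is a unit
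eigenvector with eigenvalue $\lambda$ and $\sigma=1-|\lambda|^2$, then
summing a geometric series gives $a\sigma\le\|Ce\|^2\le b\sigma$. Thus
\begin{equation}\label{eq:eigen}
 a\,h_t(\sigma)\le\|CA^te\|^2\le b\,h_t(\sigma).
\end{equation}

The bands $\mathbb A_n=\{z:2^{-n-1}<1-|z|^2\le2^{-n}\}$, $n\in\N_0$,
partition the disk. Let $d_n$ be the number of eigenvalues in
$\mathbb A_n$, with algebraic multiplicity. Since
\begin{equation}\label{eq:threshold}
 (1+R)^{-1}\le1-e^{-2/R}\le3(1+R)^{-1},\qquad R>0,
\end{equation}
condition \eqref{eq:B} holds exactly when the root vectors span $H$ and
$d_n\le D$ for all $n$ and some $D\ge1$. We then say that \eqref{eq:B}
holds with constant $D$.

In this case list the eigenvalues with multiplicity so that
$\sigma_j=1-|\lambda_j|^2$, $j\ge1$, is nonincreasing, and define $n(j)$
by $\lambda_j\in\mathbb A_{n(j)}$. For $j\ge i$ we have
$n(j)-n(i)\ge(j-i)/D-1$, and therefore
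\begin{equation}\label{eq:lacunary}
 \sigma_j\le4\cdot2^{-(j-i)/D}\sigma_i .
\end{equation}
Set $\ell(t)=\lfloor\log_2(1+t)\rfloor$ and
$m_*(t)=\#\{j:\sigma_j\ge(1+t)^{-1}\}$. By \eqref{eq:threshold},
\begin{equation}\label{eq:counts}
 m_A(R),\quad m_*(R),\quad\#\{j:n(j)\le\ell(R)\}
 \qquad\text{differ by at most }3D.
\end{equation}

\begin{lem}\label{lem:angular}
Let $(A,C)$ be observable with $A$ normal and $r=\rank C<\infty$.
Suppose that, for every $n$, the part of the spectrum in $\mathbb A_n$
is covered by $M$ closed disks of radius $L2^{-n}$ with centers on the
unit circle. Then \eqref{eq:B} holds with $D=4MLrb/a$.
\end{lem}

\begin{proof}
Let $\Pi$ be the spectral projection of the intersection of
$\mathbb A_n$ with one of the disks, and let $\zeta$ be its center. As
in \cite[Section~6]{Wu}, for $x\in\Pi H$ and $y=\bar\zeta Ax$ we obtain
from \eqref{eq:stein} that
$\|Cx\|^2=\operatorname{Re}\langle S(x-y),x+y\rangle\le2bL2^{-n}\|x\|^2$.
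Hence
\[
 a\rank\Pi\le\sum_{k\ge0}\|CA^k\Pi\|_{\HS}^2
 \le2rbL2^{-n}\sum_{k\ge0}(1-2^{-n-1})^k=4rbL .
\]
The spectral measure is carried by the open disk because $A^k\to0$.
So $A$ has an orthonormal eigenbasis, and $d_n\le4MLrb/a$.
\end{proof}

The lemma applies when the spectrum lies in $M$ Stolz domains
$|\zeta-z|\le L(1-|z|)$, and in particular when $A$ is self-adjoint.
Conversely, for normal $A$ condition \eqref{eq:B} gives such a covering
with $M=D$ and $L=1$. Thus, for finitely many orbits of a normal
operator, \eqref{eq:B} amounts to the angular condition of
\cite[Theorem~6.1]{Wu}.

\section{Riesz bases in localized frames}
\label{sec:localized}

We first show that a localized projection on $\ell^2(\Z)$ becomes
invertible after a suitable coordinate projection is subtracted. We
then deduce two extraction results for frames. For a set $Z$ of
indices, $\one_Z$ is the corresponding coordinate projection, and
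$P_{XY}$ is the submatrix of $P$ with rows in $X$ and columns in $Y$.

\subsection{Diagonal perturbations of localized projections}

In this subsection $P$ is an orthogonal projection on $\ell^2(\Z)$ with
\begin{equation}\label{eq:decay}
 |P_{kl}|\le Me^{-c|k-l|},\qquad k,l\in\Z,
\end{equation}
and the constants implied by $\lesssim$ depend only on $M$ and $c$. The
first lemma is a form of the maximal volume principle \cite{GT}.

\begin{lem}\label{lem:volume}
For every Hermitian $L\times L$ matrix $Q$ there is a set
$Y\subset\{1,\ldots,L\}$ with $\|(Q-\one_Y)^{-1}\|\le2L$.
\end{lem}

\begin{proof}
The polynomial $\det(Q-\operatorname{diag}(y_1,\ldots,y_L))$ is nonzero
and affine in each variable, so it does not vanish on all of
$\{0,1\}^L$. Choose $Y$ to maximize $|\det(Q-\one_Y)|$, and let
$X=(Q-\one_Y)^{-1}$. Changing whether $k$ belongs to $Y$ multiplies the
determinant by $1+\epsilon_kX_{kk}$, with $\epsilon_k=\pm1$. Making this
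change at two indices $k\ne l$ multiplies it by
\[
 (1+\epsilon_kX_{kk})(1+\epsilon_lX_{ll})-\epsilon_k\epsilon_l|X_{kl}|^2 .
\]
All these factors have modulus at most one. Hence $|X_{kk}|\le2$ and
$|X_{kl}|^2\le2$, and $\|X\|\le2L$.
\end{proof}

For a finite set $W\subset\Z$, a subset $Z\subset W$, and distinct
$x,y\notin W$, define
\[
 G_Z=P_{WW}-\one_Z,\qquad
 \Delta_Z(x,y)=\det\begin{pmatrix}G_Z&P_{Wy}\\P_{xW}&P_{xy}\end{pmatrix}.
\]

\begin{lem}\label{lem:determinants}
There is $\gamma=\gamma(M,c)>0$ such that, for all such $W,x,y$,
\[
 \sum_{Z\subset W}|\det G_Z|=1,\qquad
 \sum_{Z\subset W}|\Delta_Z(x,y)|\le e^{-\gamma|x-y|}.
\]
\end{lem}

\begin{proof}
Put $d=|x-y|$ and $\phi(k)=\varepsilon\max\{d-|k-y|,0\}$, where
$0<\varepsilon\le c$ will be fixed below. Let $F$ be a finite set
containing $W$, $x$, and the support of $\phi$. Denote the standard
basis by $(e_k)$, and let $P'$ be the orthogonal projection onto the
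span of the vectors $Pe_k$, $k\in F$. Then $P'e_k=Pe_k$ for $k\in F$,
so $P'_{kl}=P_{kl}$ whenever $k\in F$ or $l\in F$. Write $P'=VV^*$,
where $V:\mathbb C^r\to\ell^2(\Z)$ is an isometry. For $B\subset\Z$
with $|B|=r$, let $\psi(B)$ be the minor of $V$ with rows $B$. The
Cauchy--Binet formula gives $\sum_B|\psi(B)|^2=1$.

For scalars $z_k$, $k\in W$, and $\tau$, set
$X=I+\sum_{k\in W}(z_k-1)e_ke_k^*+\tau e_ye_x^*$. We compute
$\det(V^*XV)$ in two ways. By Sylvester's identity it equals
$\det(I+(X-I)P')$, which reduces to the principal minor on
$W\cup\{y\}$. In this minor, row $k\in W$ is
$z_kP_{k\cdot}+(I-P)_{k\cdot}$, and row $y$ is
$I_{y\cdot}+\tau P_{x\cdot}$. By multilinearity, the coefficient of
$\prod_{k\in W\setminus Z}z_k$ is
\[
 (-1)^{|Z|}\bigl(\det G_Z+\tau\Delta_Z(x,y)\bigr).
\]
On the other hand, $XV$ is obtained from $V$ by multiplying row
$k\in W$ by $z_k$ and adding $\tau$ times row $x$ to row $y$. Let
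$\mathcal F$ be the family of sets $B$ with $y\in B$ and $x\notin B$,
and write $B'=(B\setminus\{y\})\cup\{x\}$ for $B\in\mathcal F$. By
Cauchy--Binet, the same coefficient equals
\[
 \sum_{B\cap W=W\setminus Z}|\psi(B)|^2
 +\tau\sum_{\substack{B\in\mathcal F\\B\cap W=W\setminus Z}}
 \pm\overline{\psi(B)}\,\psi(B').
\]
Comparing the two expressions proves the first assertion. It also
shows that
$\sum_Z|\Delta_Z(x,y)|\le\sum_{B\in\mathcal F}|\psi(B)||\psi(B')|$.

Write $\phi(B)=\sum_{k\in B}\phi(k)$. For $B\in\mathcal F$ we have
$\phi(B)-\phi(B')=\varepsilon d$. Cauchy--Schwarz and Cauchy--Binet give
\begin{align*}
 \sum_{B\in\mathcal F}|\psi(B)||\psi(B')|
 &=e^{-\varepsilon d/2}\sum_{B\in\mathcal F}
   |\psi(B)|e^{\phi(B)/2}\,|\psi(B')|e^{-\phi(B')/2}\\
 &\le e^{-\varepsilon d/2}
   \bigl(\det(V^*e^{\phi}V)\det(V^*e^{-\phi}V)\bigr)^{1/2}.
\end{align*}
A product of two positive definite matrices has positive eigenvalues.
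Since $\log u\le u-1$, the logarithm of the product of the two
determinants is at most
\[
 \tr(P'e^{\phi}P'e^{-\phi})-r
 =\sum_{k,l}|P'_{kl}|^2\bigl(\cosh(\phi(k)-\phi(l))-1\bigr).
\]
In a nonzero term, $k$ or $l$ lies in the support of $\phi$. This
support has fewer than $2d$ points and is contained in $F$. By
\eqref{eq:decay}, the sum is therefore at most
\[
 4dM^2\sum_{m\in\Z}e^{-2c|m|}(\cosh\varepsilon m-1)
 \le K_1\varepsilon^2d,\qquad
 K_1=2M^2\sum_{m\in\Z}m^2e^{-c|m|}.
\]
Take $\varepsilon=\min\{c,1/(2K_1)\}$ and $\gamma=\varepsilon/4$.
\end{proof}

\begin{prop}\label{prop:projection}
There is a set $Z\subset\Z$ such that $P-\one_Z$ is invertible and
$\|(P-\one_Z)^{-1}\|\lesssim1$.
\end{prop}

\begin{proof}
Fix a positive integer $\kappa$ with $e^{-c\kappa}\le(4e)^{-1}$. Let
$n$ be a large integer, to be chosen in terms of $M$ and $c$. The
implied constants will not depend on $n$ until the last sentence of the
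proof. Divide $\Z$ into consecutive intervals
\[
 \ldots,\ \Gamma_{i-1},\ W_i,\ \Gamma_i,\ W_{i+1},\ \ldots,
 \qquad |W_i|=n,\quad|\Gamma_i|=2\kappa n,
\]
and put $W=\bigcup_iW_i$ and $\Gamma=\bigcup_i\Gamma_i$. Let $P^\flat$
be $P$ with the entries $|k-l|>\kappa n$ replaced by zero. The Schur
test gives
\begin{equation}\label{eq:flat}
 \|P-P^\flat\|\lesssim4^{-n}e^{-n}.
\end{equation}

\emph{Selection in the windows.}
Apply Lemma~\ref{lem:determinants} to $W_i$. The subsets $Z\subset W_i$
with $|\det G_Z|\ge2^{-n-1}$ contribute at least $\frac12$ to
$\sum_Z|\det G_Z|$. For these subsets $\|G_Z^{-1}\|\le2^{n+1}$, because
$-I\le G_Z\le I$. Moreover,
\[
 \Delta_Z(x,y)=\det G_Z\cdot\bigl(P_{xy}-P_{xW_i}G_Z^{-1}P_{W_iy}\bigr).
\]
Sum the second estimate of the lemma over $x\in\Gamma_{i-1}$ and
$y\in\Gamma_i$. Since $\sum_{x,y}e^{-\gamma|x-y|}\lesssim e^{-\gamma n}$,
averaging yields $Z_i\subset W_i$ such that $G_i=G_{Z_i}$ satisfies
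\begin{equation}\label{eq:cut}
 \|G_i^{-1}\|\le2^{n+1},\qquad
 \bigl\|P_{\Gamma_{i-1}\Gamma_i}
 -P_{\Gamma_{i-1}W_i}G_i^{-1}P_{W_i\Gamma_i}\bigr\|\lesssim e^{-\gamma n}.
\end{equation}

\emph{Decoupling of the gaps.}
Let $Z_W=\bigcup_iZ_i$ and $G=P_{WW}-\one_{Z_W}$. Put also
$G^\flat=P^\flat_{WW}-\one_{Z_W}$, which equals $\bigoplus_iG_i$. By
\eqref{eq:flat} and \eqref{eq:cut}, for large $n$ the operator $G$ is
invertible, $\|G^{-1}\|\le2^{n+2}$, and
$\|G^{-1}-(G^\flat)^{-1}\|\lesssim e^{-n}$. Consequently, the operators
\[
 Q=P_{\Gamma\Gamma}-P_{\Gamma W}G^{-1}P_{W\Gamma},\qquad
 Q^\flat=P^\flat_{\Gamma\Gamma}
 -P^\flat_{\Gamma W}(G^\flat)^{-1}P^\flat_{W\Gamma}
\]
satisfy $\|Q-Q^\flat\|\lesssim e^{-n}$. The matrix $P^\flat$ connects
$W_i$ to no gaps other than $\Gamma_{i-1}$ and $\Gamma_i$, and it
connects a gap to no other gaps than its two neighbors. Hence $Q^\flat$
is Hermitian and block tridiagonal with respect to the gaps. Its block
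in position $(i-1,i)$ is
\[
 P^\flat_{\Gamma_{i-1}\Gamma_i}
 -P^\flat_{\Gamma_{i-1}W_i}G_i^{-1}P^\flat_{W_i\Gamma_i}.
\]
If $Q_i$ denotes the $i$th diagonal block of $Q^\flat$, then
\eqref{eq:flat} and \eqref{eq:cut} give
\begin{equation}\label{eq:almost-diagonal}
 \Bigl\|Q-\bigoplus_iQ_i\Bigr\|\lesssim e^{-\gamma n}+e^{-n}.
\end{equation}

\emph{Selection in the gaps.}
Lemma~\ref{lem:volume} provides $Y_i\subset\Gamma_i$ with
$\|(Q_i-\one_{Y_i})^{-1}\|\le4\kappa n$. Fix $n$ so large that the norm
in \eqref{eq:almost-diagonal} is at most $1/(8\kappa n)$. With
$Y=\bigcup_iY_i$, we obtain $\|(Q-\one_Y)^{-1}\|\le8\kappa n$. Let
$Z=Z_W\cup Y$. The block of $P-\one_Z$ on $W$ is $G$, and its Schur
complement is $Q-\one_Y$. Both are invertible with bounds depending
only on $n$ and $\kappa$, so the same is true of $P-\one_Z$.
\end{proof}

\subsection{Extraction of Riesz bases}

\begin{thm}\label{thm:localized}
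Let $(u_k)_{k\in\Z}$ be a frame with lower bound $\alpha$ such that
$|\langle u_k,u_l\rangle|\le Me^{-c|k-l|}$ for all $k,l$. Then some
subfamily $(u_k)_{k\in\Sigma}$ is a Riesz basis, with bounds depending
only on $\alpha,M,c$.
\end{thm}

\begin{proof}
Let $Ux=(\langle x,u_k\rangle)_k$, let $G=UU^*$, and let $P$ be the
orthogonal projection onto the range of $U$. The spectrum of $G$ lies
in $\{0\}\cup[\alpha,\beta]$, where $\beta=M\sum_me^{-c|m|}$. Thus
$P=\frac1{2\pi i}\oint(z-G)^{-1}dz$, taken over the circle with diameter
$[\alpha/2,\beta+\alpha/2]$. On this circle
$\|(z-G)^{-1}\|\le2/\alpha$.

We recall the standard argument for the decay of $P$
\cite{CT,Jaffard}. If $\phi:\Z\to\mathbb R$ is bounded and
$\varepsilon$-Lipschitz, then
\[
 \|e^\phi Ge^{-\phi}-G\|
 \le M\sum_me^{-c|m|}(e^{\varepsilon|m|}-1)\le\alpha/4
\]
for a suitable $\varepsilon=\varepsilon(\alpha,M,c)>0$. Hence
$\|e^\phi(z-G)^{-1}e^{-\phi}\|\le4/\alpha$ on the circle. Choosing
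$\phi$ with $\phi(k)-\phi(l)=\varepsilon|k-l|$, we see that $P$
satisfies \eqref{eq:decay} with constants depending on $\alpha,M,c$.

Take $Z$ from Proposition~\ref{prop:projection}, and put
$\Sigma=\Z\setminus Z$ and $K=\|(P-\one_Z)^{-1}\|$. For $x\in H$ we have
$(P-\one_Z)Ux=\one_\Sigma Ux$, so
$\|\one_\Sigma Ux\|^2\ge\alpha K^{-2}\|x\|^2$. Thus the subfamily is
complete. If $\xi$ is supported in $\Sigma$, then
$(P-\one_Z)\xi=P\xi$, and so
\[
 \beta\|\xi\|^2\ge\Bigl\|\sum_k\xi_ku_k\Bigr\|^2
 =\langle G\xi,\xi\rangle\ge\alpha\|P\xi\|^2\ge\alpha K^{-2}\|\xi\|^2.
 \qedhere
\]
\end{proof}

An orbit has many short vectors on each time scale. The next statement
allows for this and also counts the selected vectors. Its first step is
a use of Carath\'eodory's theorem similar to that in
\cite[Theorem~6.1]{Wu}.

\begin{prop}\label{prop:extraction}
Let $(e_j)_{j\ge1}$ be an orthonormal basis of $H$, and let
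$(v_k)_{k\in\mathcal I}$ be a frame with lower bound $1$. Suppose that
$p(k),q(j)\in\N_0$ and $a_k\ge0$ satisfy, for all $n$ and $j$,
\[
 \#q^{-1}(n)\le D,\qquad
 \sum_{p(k)=n}|\langle e_j,v_k\rangle|^2\le Me^{-4c|n-q(j)|},\qquad
 \sum_{p(k)=n}a_k^2\le M.
\]
Then there is $\Sigma\subset\mathcal I$ such that
$(v_k/\|v_k\|)_{k\in\Sigma}$ is a Riesz basis, $a_k\le K\|v_k\|$ for
$k\in\Sigma$, and
\[
 \bigl|\#\{k\in\Sigma:p(k)\le n\}-\#\{j:q(j)\le n\}\bigr|\le K,
 \qquad n\in\N_0 .
\]
The constant $K$ and the Riesz bounds depend only on $D,M,c$.
\end{prop}

\begin{proof}
Implied constants depend on $D,M,c$. Discard the zero vectors and put
\[
 b_k^2=a_k^2+\sum_je^{2c|p(k)-q(j)|}|\langle e_j,v_k\rangle|^2,
 \qquad u_k=v_k/b_k .
\]
Then $\sum_{p(k)=n}b_k^2\le M_1$ for some $M_1\lesssim1$. Also
$\|u_k\|\le1$ and
\begin{equation}\label{eq:pointwise}
 |\langle e_j,u_k\rangle|\le e^{-c|p(k)-q(j)|}.
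\end{equation}
Let $u_k'$ be the projection of $u_k$ onto the span of the $e_j$ with
$|q(j)-p(k)|\le L$. If $\theta_k\ge0$ and
$\sum_{p(k)=n}\theta_k\le M_1$ for all $n$, then \eqref{eq:pointwise}
and Young's inequality give
\begin{equation}\label{eq:truncation}
 \sum_k\theta_k|\langle x,u_k-u_k'\rangle|^2
 \le M_1D\Bigl(\sum_{|l|>L}e^{-c|l|}\Bigr)^2\|x\|^2\le\tfrac1{16}\|x\|^2,
\end{equation}
provided that we fix a sufficiently large integer $L\lesssim1$.

For fixed $n$, the forms $x\mapsto|\langle x,u_k'\rangle|^2$ with
$p(k)=n$ lie in a bounded subset of a real vector space of dimension at
most $d-1$, where $d=1+\lfloor(2L+1)^2D^2\rfloor$. The barycenter of a
probability measure on such a set is a convex combination of at most
$d$ of its points; see \cite{BT}. Hence there are $\theta_k\ge0$, at
most $d$ of them nonzero for each value of $p(k)$, such that
\[
 \sum_{p(k)=n}\theta_k=\sum_{p(k)=n}b_k^2,\qquad
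 \sum_{p(k)=n}\theta_k|\langle x,u_k'\rangle|^2
 =\sum_{p(k)=n}b_k^2|\langle x,u_k'\rangle|^2 .
\]
Apply \eqref{eq:truncation} to both $(b_k^2)$ and $(\theta_k)$. The
triangle inequality yields
$\sum_k\theta_k|\langle x,u_k\rangle|^2\ge\frac14\|x\|^2$. Since
$\theta_k\le M_1$, the vectors $u_k$ with $\theta_k>0$ satisfy the
lower frame inequality with bound $1/(4M_1)$.

By \eqref{eq:pointwise},
$|\langle u_k,u_l\rangle|\lesssim e^{-c|p(k)-p(l)|/2}$. Place the
retained vectors with $p(k)=n$ at distinct integers in $[nd,nd+d)$, and
put the zero vector at all other integers. The Gram matrix of this
family decays exponentially. Theorem~\ref{thm:localized} gives a Riesz
basis $(u_k)_{k\in\Sigma}$. In particular $1\lesssim\|u_k\|\le1$ on
$\Sigma$, so $a_k\le b_k\lesssim\|v_k\|$, and normalization preserves
the basis property.

Finally, let $U:H\to\ell^2(\Sigma)$ be the analysis operator of this
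basis. Let $X$ project onto the span of the $e_j$ with $q(j)\le n$, and
let $X'$ project onto the coordinates with $p(k)\le n$. By
\eqref{eq:pointwise}, $\|UX-X'U\|_{\HS}^2\le2dD\sum_{l\ge1}le^{-2cl}$.
Hence $\|X-U^{-1}X'U\|_{\HS}\lesssim1$. If the ranks of two idempotents
differ by $h$, then the range of one meets the kernel of the other in a
subspace of dimension at least $h$. Their difference is $\pm I$ on this
subspace, so its squared Hilbert--Schmidt norm is at least $h$. It
follows that $|\rank X-\rank X'|\lesssim1$.
\end{proof}

\section{Critical sampling of operator orbits}
\label{sec:critical}

We verify the hypotheses of Proposition~\ref{prop:extraction} in two
situations. For the full integer orbit, the position of a vector is its
dyadic time scale. For an arbitrary design, it is the number of
eigenvalues that have decayed by the given time. Unless stated
otherwise, implied constants in this section depend only on $D$.

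\subsection{Integer sampling}

Replacing $(A,C)$ by $(S^{1/2}AS^{-1/2},CS^{-1/2})$ replaces $f_{n,i}$
by $S^{-1/2}f_{n,i}$. This preserves \eqref{eq:B}, $m_A$, admissibility,
and the Riesz basis property. We may therefore assume $S=I$, in which
case $A$ is a contraction by \eqref{eq:stein}. Apply the Gram--Schmidt
process to the Jordan chains of $A$, ordered by the moduli of the
eigenvalues. We obtain an orthonormal basis $(e_j)$ such that
$H_j=\operatorname{span}\{e_1,\ldots,e_j\}$ is invariant and
$\langle Ae_j,e_j\rangle=\lambda_j$.

\begin{lem}\label{lem:triangular}
Assume that $S=I$ and that \eqref{eq:B} holds with constant $D$. Then:
\begin{enumerate}[(i)]
\item $\|A^Nx\|^2\lesssim e^{-N\sigma_j/4}\|x\|^2$ for $x\in H_j$ and
$N\in\N_0$;
\item $\sum_{\ell(n)=l}\|CA^ne_j\|^2\lesssim2^{-|l-n(j)|}$ for
$l\in\N_0$ and $j\ge1$;
\item $\|CA^n\|_{\HS}^2\lesssim(n+1)^{-1}$ for $n\in\N_0$.
\end{enumerate}
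\end{lem}

\begin{proof}
\emph{(i)} For $x\in H_j$, put
\[
 F(z)=\sum_{n\ge0}z^nCA^nx=C(I-zA)^{-1}x,\qquad
 B(z)=\prod_{i\le j}\frac{z-\bar\lambda_i}{1-\lambda_iz}.
\]
By Cramer's rule on $H_j$, the function
$F(z)\prod_{i\le j}(1-\lambda_iz)$ is a vector polynomial of degree
less than $j$. Thus $F/B$ is analytic for $|z|\ge1$ and at infinity.
Its quadratic mean on $|z|=\rho>1$ is at most its quadratic mean on the
unit circle, which equals $\|x\|$. Take $\rho=1+\sigma_j/4$. For
$|z|=\rho$ and $i\le j$ we have $|\lambda_iz|\le1-\sigma_i/4$, because
$|\lambda_i|\le1-\sigma_i/2$. Since $\rho^2-1\le\sigma_j$,
\eqref{eq:lacunary} gives
\[
 |B(z)|^2=\prod_{i\le j}
 \Bigl(1+\frac{(\rho^2-1)\sigma_i}{|1-\lambda_iz|^2}\Bigr)
 \le\exp\Bigl(16\sum_{i\le j}\frac{\sigma_j}{\sigma_i}\Bigr)\lesssim1 .
\]
Hence $\sum_n\rho^{2n}\|CA^nx\|^2\lesssim\|x\|^2$. Now use
$\rho^2\ge e^{\sigma_j/4}$ and \eqref{eq:stein}.

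\emph{(ii)} The condition $\ell(n)=l$ means $2^l-1\le n<2^{l+1}-1$. For
$l\ge n(j)$, the estimate follows from (i) and \eqref{eq:stein} with
$N=2^l-1$. For $l<n(j)$, take $N=2^{l+1}$. Since
$\langle A^Ne_j,e_j\rangle=\lambda_j^N$,
\[
 \sum_{n<N}\|CA^ne_j\|^2=1-\|A^Ne_j\|^2\le1-(1-\sigma_j)^N
 \le N\sigma_j\le2^{l+1-n(j)}.
\]

\emph{(iii)} Summing (ii) over $j$ gives
$\sum_{\ell(n)=l}\|CA^n\|_{\HS}^2\lesssim1$. The terms are
nonincreasing in $n$ because $\|A\|\le1$. For $n\ge1$, compare the
$n$th term with the $2^{\ell(n)-1}$ terms of the preceding block.
\end{proof}

\begin{thm}\label{thm:integer}
Let $(A,C)$ be an observable system with bounds $a,b$, and assume
\eqref{eq:B} with constant $D$.
\begin{enumerate}[(i)]
\item There is $\Sigma\subset\N_0\times J$ such that
$(f_{n,i}/\|f_{n,i}\|)_{(n,i)\in\Sigma}$ is a Riesz basis and
\[
 |N_\Sigma(R)-m_A(R)|\le K,\qquad R>0 .
\]
Here $K$ depends only on $D$, and the Riesz bounds depend only on $D$
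and $b/a$.
\item If $J$ is finite, then $\Sigma$ can be chosen so that
$(\sqrt{n+1}\,f_{n,i})_{(n,i)\in\Sigma}$ is also a Riesz basis, with
constants that may depend on $|J|$.
\item If $r=\rank C<\infty$, then every admissible integer design
satisfies $rN_\mu(R)\ge m_A(R)-O_\mu(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $S=I$. Apply Proposition~\ref{prop:extraction} to the frame
$(f_{n,i})$ with $p(n,i)=\ell(n)$, $q(j)=n(j)$, and $a_{n,i}=0$. Its
hypothesis is Lemma~\ref{lem:triangular}(ii). The number $N_\Sigma(R)$
lies between the numbers of selected indices with $p\le\ell(R)-1$ and
with $p\le\ell(R)$. Together with \eqref{eq:counts}, this proves (i).

For (ii), take $a_{n,i}=(n+1)^{-1/2}$ instead. The sum of the
$a_{n,i}^2$ over $\ell(n)=l$ and $i\in J$ is at most $|J|$. The
proposition and Lemma~\ref{lem:triangular}(iii) show that
$(n+1)\|f_{n,i}\|^2$ is bounded above and away from zero on $\Sigma$.

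For (iii), we adapt the argument of \cite[Lemma~3.1]{Wu}. Let $\mu$
have bounds $\alpha,\beta$. Let $k$ be an integer with
$2^{k/D}\ge64$, and suppose that $m=m_*(R)>k$. By \eqref{eq:lacunary},
$u=\sigma_{m-k}/\sigma_m\ge2^{k/D}/4\ge16$. In particular
$\sigma_m\le1/16$. For $n>R$ we therefore have
\[
 (n+1)^{-1}\le\sigma_m,\qquad n\sigma_m\ge\tfrac12,\qquad
 e^{-2n\sigma_m}\le(1-\sigma_m)^n .
\]
For a unit vector $x\in H_{m-k}$ and $n>R$,
Lemma~\ref{lem:triangular} gives
\[
 \|CA^nx\|^2\le\|CA^{\lfloor n/2\rfloor}\|^2\|A^{\lceil n/2\rceil}x\|^2
 \lesssim\sigma_me^{-nu\sigma_m/8}\le e^{1-u/16}h_n(\sigma_m).
\]
By \eqref{eq:eigen} for an eigenvector belonging to $\lambda_m$, we
have $\sum_nw_nh_n(\sigma_m)\le\beta$. Hence
$\sum_{n>R}w_n\|CA^nx\|^2<\alpha$ if $k$ is large in terms of $D$ and
$\beta/\alpha$. The observations at times $n\le R$ are then injective
on $H_{m-k}$. So $rN_\mu(R)\ge m_*(R)-k$, and \eqref{eq:counts}
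completes the proof.
\end{proof}

\subsection{Prescribed sampling times for normal operators}

If $A$ is normal and satisfies \eqref{eq:B}, it has an orthonormal
eigenbasis $(e_j)$. We no longer normalize $S$. A general design may
put very large weights on times far from all the scales $1/\sigma_j$.
The following estimate covers such times as well.

\begin{lem}\label{lem:peak}
Let $t\ge0$ and $m=m_*(t)$. Then, for every $j\ge1$,
\[
 h_t(\sigma_j)\lesssim2^{-|j-m|/D}\bigl(h_t(\sigma_m)+h_t(\sigma_{m+1})\bigr),
\]
where the term $h_t(\sigma_m)$ is omitted if $m=0$.
\end{lem}

\begin{proof}
Since $\sigma_{m+1}<(1+t)^{-1}$, we have $(1-\sigma_{m+1})^t\ge e^{-1}$.
For $j>m$, \eqref{eq:lacunary} thus gives
$h_t(\sigma_j)\le\sigma_j\lesssim2^{-(j-m)/D}h_t(\sigma_{m+1})$.

Let $j\le m$ and $u=\sigma_j/\sigma_m\ge1$. If $u<2$, then
$h_t(\sigma_j)\le2h_t(\sigma_m)$. If $u\ge2$, then $\sigma_m\le\frac12$
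and $t\sigma_m\ge1-\sigma_m\ge\frac12$. The inequality
$1-\sigma_j\le(1-\sigma_m)e^{-(\sigma_j-\sigma_m)}$ then gives
$h_t(\sigma_j)\le ue^{-(u-1)/2}h_t(\sigma_m)$. In both cases
$h_t(\sigma_j)\lesssim u^{-1}h_t(\sigma_m)$, and
$u\ge2^{(m-j)/D}/4$ by \eqref{eq:lacunary}.
\end{proof}

\begin{thm}\label{thm:subdesign}
Let $(A,C)$ be an observable system with bounds $a,b$, where $A$ is
normal and \eqref{eq:B} holds with constant $D$. Let
$\mu=\sum_{t\in T}w_t\delta_t$ be an admissible real design with bounds
$\alpha,\beta$. Then there is $\Sigma\subset T\times J$ such that
$(f_{t,i}/\|f_{t,i}\|)_{(t,i)\in\Sigma}$ is a Riesz basis and
\[
 |N_\Sigma(R)-m_A(R)|\le K,\qquad R>0 .
\]
The constant $K$ and the Riesz bounds depend only on $D$, $b/a$, and
$\beta/\alpha$. If $r=\rank C<\infty$, then $rN_\mu(R)\ge m_A(R)-K$.
\end{thm}

\begin{proof}
By \eqref{eq:eigen}, $\sum_{t\in T}w_th_t(\sigma_j)\le\beta/a$ for every
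$j$. Combining this with \eqref{eq:eigen} and Lemma~\ref{lem:peak}, we
obtain
\[
 \sum_{t\in T:\,m_*(t)=n}w_t\|CA^te_j\|^2
 \lesssim\frac{b\beta}{a}\,2^{-|n-j|/D},\qquad n\in\N_0,\ j\ge1.
\]
Apply Proposition~\ref{prop:extraction} to the frame
$(\sqrt{w_t/\alpha}\,f_{t,i})$ with $p(t,i)=m_*(t)$, $q(j)=j$, and
$a_{t,i}=0$. Since $m_*$ is nondecreasing, $N_\Sigma(R)$ lies between
the numbers of selected indices with $p\le m_*(R)-1$ and with
$p\le m_*(R)$. The count now follows from \eqref{eq:counts}. For the
last assertion, the vectors $f_{t,i}$ with a fixed $t$ span a space of
dimension at most $r$, so $N_\Sigma(R)\le rN_\mu(R)$.
\end{proof}

\begin{cor}\label{cor:single}
Let $((A^*)^nf)_{n\ge0}$ be a frame, where $A$ is normal with spectrum
in a finite union of Stolz domains.
\begin{enumerate}[(i)]
\item Every admissible real design satisfies
$N_\mu(R)\ge m_A(R)-O_\mu(1)$. Its support contains the support of an
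admissible design $\nu$ that gives a Riesz basis and has
$N_\nu(R)=m_A(R)+O(1)$.
\item There is an integer design with these two properties and with
weights $w_n=n+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Lemma~\ref{lem:angular} with Theorems~\ref{thm:subdesign}
and~\ref{thm:integer}.
\end{proof}

\begin{remark}
For several generators, $N_\Sigma$ counts scalar observations, and the
selected generators may change with time. If all generators must be
read at each sampling time, the optimal number of times is a different
quantity; see \cite[Section~4]{Wu}. We do not determine it here.
\end{remark}

\section{Normal operators with unbounded spectral bands}
\label{sec:unbounded}

We now consider single orbits of diagonal operators for which
\eqref{eq:B} fails. We first show that the critical count can be
destroyed by the choice of arguments, whatever the moduli are. We then
construct an orbit frame that contains no rescaled Riesz basis.

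\subsection{The range of the critical count}

We use two known criteria. Let $Ae_j=\lambda_je_j$ in an orthonormal
basis, and let $Cx=\langle x,f\rangle$. Then $(A,C)$ is observable if
and only if $(\lambda_j)$ is an interpolating sequence in the disk and
$|\langle f,e_j\rangle|^2\asymp1-|\lambda_j|^2$ \cite{ACMT}. A sequence
is interpolating if and only if it is separated in the pseudohyperbolic
metric and $\sum_j(1-|\lambda_j|)\delta_{\lambda_j}$ is a Carleson
measure \cite[Theorem~VII.1.1]{Garnett}. In particular, the summability
assumption below is needed for any such system to exist.

\begin{thm}\label{thm:range}
Let $s_1\ge s_2\ge\cdots>0$ be summable, and put
$m(R)=\#\{j:s_j\ge1/R\}$. The following are equivalent, both for real
and for integer designs.
\begin{enumerate}[(i)]
\item The difference $m(2R)-m(R)$ is bounded.
\item For every observable system with one generator and $A$ diagonal
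with $|\lambda_j|=e^{-s_j}$, all admissible designs satisfy
$N_\mu(R)\ge m(R)-O_\mu(1)$, and some admissible design satisfies
$N_\mu(R)\le m(R)+O(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems~\ref{thm:integer} and~\ref{thm:subdesign} show that (i)
implies (ii). Suppose that (i) fails, so that
$c_n=m(2^{n+1})-m(2^n)$, $n\in\Z$, is unbounded. Call $n$ a record if
$c_n\ge c_{n'}$ for all $n'<n$. There are records with $n$ and $c_n$
arbitrarily large. We choose the arguments so that the orbit has almost
periods near a sequence of records.

\emph{Choice of the arguments.}
Put $\rho_1=1$ and $j_0=n_0=0$. Given $\rho_k$, choose $j_k>j_{k-1}$
with $\sum_{j\ge j_k}s_j<2^{-k}\rho_k/13$. Then choose a record
$n_k>\max\{k,n_{k-1}\}$ so large that, with $Q_k=2^{n_k-k}$,
\[
 c_{n_k}\ge4^k,\qquad Q_k\rho_k\ge8\pi,\qquad Q_ks_{j_k}\ge2.
\]
Set $\rho_{k+1}=2^{-k}/Q_k$, which is less than $\rho_k/2$. The compact
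set
\[
 X_k=\{\theta\in[\rho_k/2,\rho_k]:\dist(Q_k\theta,2\pi\Z)\le2^{-k}\}
\]
has measure at least $2^{-k}\rho_k/(4\pi)>\sum_{j\ge j_k}s_j$. For
$j_k\le j<j_{k+1}$, let $\theta_j$ be the least point of $X_k$ not
covered by the intervals $[\theta_i,\theta_i+s_i)$ with $j_k\le i<j$.
By the measure estimate these intervals never exhaust $X_k$, so they
stay inside $[\rho_k/2,\rho_k]$. For $j<j_1$, take distinct
$\theta_j\in(-1,0)$.

Put $\lambda_j=e^{-s_j+i\theta_j}$ and $f=\sum_j\sqrt{s_j}\,e_j$. The
intervals $[\theta_j,\theta_j+s_j)$, $j\ge j_1$, are disjoint. As in
the construction of Naftalevi\v c \cite{Naftalevic}, this gives the
Carleson measure condition. It also gives separation, since
$|s_i-s_j|+|\theta_i-\theta_j|\ge\max\{s_i,s_j\}$ for distinct
$i,j\ge j_1$. Thus the system is observable.

\emph{Almost periods.}
Write $n=n_k$. For every $j$,
\[
 |\lambda_j^{Q_k}-1|\le Q_ks_j+2^{-k}=2^{-k}(1+2^ns_j).
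\]
Indeed, $Q_ks_j\ge2$ for $j<j_k$, while $\theta_j\in X_k$ for
$j_k\le j<j_{k+1}$, and $0<Q_k\theta_j\le2^{-k}$ for $j\ge j_{k+1}$.
Let $2^n<t\le2^{n+1}$. Then
$\|CA^t\|^2=\sum_js_je^{-2s_jt}\ge e^{-4}2^{-n-1}c_n$. Since $n$ is a
record,
\[
 \sum_j(2^ns_j)^2s_je^{-2s_jt}
 \le\|CA^t\|^2+2^{-n}c_n\sum_{l\ge1}8^le^{-2^l}.
\]
Hence there is an absolute constant $K_0$ such that
\begin{equation}\label{eq:period}
 \|CA^{t+Q_k}-CA^t\|\le K_02^{-k}\|CA^t\|,
 \qquad2^{n_k}<t\le2^{n_k+1}.
\end{equation}

\emph{Delaying the observations.}
If (ii) holds, there is an admissible design $\mu$, with bounds
$\alpha,\beta$, such that $N_\mu(R)=m(R)+O(1)$. Split
$(2^{n_k},2^{n_k+1}]$ into $2^k$ intervals of length $Q_k$. On one of
them, say $(R_k-Q_k,R_k]$, the function $m$ increases by at least
$2^k$. For large $k$ this interval contains at least $k$ sampling
times. For every $k\ge k_0$, move $k$ of these times forward by $Q_k$
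and keep their weights. Since $w_t\|CA^t\|^2\le\beta$,
\eqref{eq:period} shows that the analysis operator changes by an
operator of squared norm at most $K_0^2\beta\sum_{k\ge k_0}k4^{-k}$.
This is less than $\alpha$ for large $k_0$. After adding the weights of
coinciding times, we obtain an admissible design $\mu'$, which is an
integer design if $\mu$ is. But
$N_{\mu'}(R_k)\le N_\mu(R_k)-k\le m(R_k)-k+O(1)$, contrary to (ii).
\end{proof}

\subsection{An orbit without a Riesz basis}

Kozma, Nitzan, and Olevskii \cite[Theorem~2]{KNO} constructed a bounded
set $\Omega\subset\mathbb R$ of positive measure such that no system
$(e^{2\pi i\lambda x})_{\lambda\in\Lambda}$, $\Lambda\subset\mathbb R$,
is a Riesz basis for $L^2(\Omega)$. After an affine change of variable,
$\Omega\subset[0,1]$. Let $E_n$ be the set of
$k\in\{0,\ldots,n-1\}$ for which $\Omega$ fills more than half of
$[k/n,(k+1)/n)$, and let $\Omega_n$ be the union of these intervals.
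Then $|\Omega_n\triangle\Omega|\to0$ and $|E_n|\sim|\Omega|n$.

The next lemma is a finite weighted version of an argument of Enstad
and van Velthoven \cite{EV}, who showed that exponential frames of
critical density have Riesz bases among their weak limits.

\begin{lem}\label{lem:finite-KNO}
For $0<\alpha\le\beta$ there is $\eta>0$ with the following property
for all large $n$. If $\xi_l\in\mathbb R$, $w_l>0$, and the vectors
\[
 v_l=\sqrt{w_l/n}\,\bigl(e^{2\pi ik\xi_l/n}\bigr)_{k\in E_n},
 \qquad1\le l\le L,
\]
form a frame for $\mathbb C^{E_n}$ with bounds $\alpha,\beta$, then
$L\ge(1+\eta)|E_n|$.
\end{lem}

\begin{proof}
Otherwise there are such frames, along a sequence $n\to\infty$, with
$L-|E_n|=o(n)$. Let $\Pi$ be the orthogonal projection of $\mathbb C^L$
onto the kernel of $c\mapsto\sum_lc_lv_l$. Its trace is $L-|E_n|$.
Choose $r_n\to\infty$ with $r_n<n/2$ and $r_n\tr\Pi=o(n)$. The points
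$\xi_l$ matter only modulo $n$, and a common translation changes the
frame by a unitary map. By averaging over translations, we may assume
that $\xi_l\in[-n/2,n/2)$ and $\sum_{|\xi_l|\le r_n}\Pi_{ll}\to0$.

Since $\|\sum_lc_lv_l\|^2\ge\alpha(\|c\|^2-\|\Pi c\|^2)$, the vectors
with $|\xi_l|\le r_n$ form a Riesz sequence with bounds
$\alpha/2,\beta$ for large $n$. Their weights therefore lie in a fixed
compact subset of $(0,\infty)$, and their points $\xi_l$ are uniformly
separated. Along a subsequence, the measures
$\nu_n=\sum_l\sum_{m\in\Z}w_l\delta_{\xi_l+mn}$ converge vaguely to
$\nu=\sum_{\lambda\in\Lambda}w_\lambda\delta_\lambda$, where $\Lambda$
is separated and $w_\lambda\asymp1$. The entries of the Gram matrices
converge as well. Hence
$(\sqrt{w_\lambda}\,e^{2\pi i\lambda x})_{\lambda\in\Lambda}$ is a
Riesz sequence in $L^2(\Omega)$.

We show that it is complete. Write
$\widehat F(\xi)=\int F(x)e^{-2\pi ix\xi}dx$. For $F\in L^2(\Omega_n)$,
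put $F_u=(F(u+k/n))_{k\in E_n}$. Parseval's identity on $[0,1/n]$ gives
\begin{equation}\label{eq:lift}
 \int|\widehat F|^2d\nu_n=\int_0^{1/n}\sum_l|\langle F_u,v_l\rangle|^2du
 \in\bigl[\alpha\|F\|^2,\beta\|F\|^2\bigr].
\end{equation}
We have $|\widehat{\one_{\Omega_n}}(\xi)|\ge|\Omega_n|/2$ for
$|\xi|\le1/6$. Applying \eqref{eq:lift} to the modulations of
$\one_{\Omega_n}$ shows that $\nu_n([m,m+1])$ is bounded uniformly in
$m$ and $n$. Also, the Sobolev inequality on unit intervals gives
$\sum_m\sup_{[m,m+1]}|\widehat F|^2\le K\|F\|^2$ for $F\in L^2(0,1)$,
with $K$ absolute. For $F\in L^2(\Omega)$, these two bounds and
$\|F-F\one_{\Omega_n}\|\to0$ yield
\[
 \int|\widehat F|^2d\nu=\lim_n\int|\widehat F|^2d\nu_n
 =\lim_n\int|\widehat{F\one_{\Omega_n}}|^2d\nu_n\ge\alpha\|F\|^2 .
\]
Thus $(e^{2\pi i\lambda x})_{\lambda\in\Lambda}$ is a Riesz basis for
$L^2(\Omega)$, a contradiction.
\end{proof}

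\begin{thm}\label{thm:no-basis}
Let $\omega:\N_0\to[1,\infty)$ tend to infinity. There is an observable
system with one generator $f$ and a diagonal operator $A$, such that
$d_l\le\omega(l)$ for all $l$ and the following hold.
\begin{enumerate}[(i)]
\item Every admissible real design satisfies
$\liminf_{R\to\infty}N_\mu(R)/m_A(R)>1$.
\item No family $(\sqrt{w_t}(A^t)^*f)_{t\in T}$ with
$T\subset[0,\infty)$ and $w_t>0$ is a Riesz basis.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $n_1$ so that $E_n\ne\varnothing$ for $n\ge n_1$. On
$H=\bigoplus_{n\ge n_1}\mathbb C^{E_n}$, define
\[
 Ae_{n,k}=\lambda_{n,k}e_{n,k},\qquad
 \lambda_{n,k}=e^{-s_n(1+2\pi ik)},\qquad
 f=\sum_{n,k}\sqrt{s_n}\,e_{n,k}.
\]
The numbers $s_n>0$ are chosen successively, each sufficiently small.
We require that $2ns_n<1$, that $u_n:=(s_n/s_{n+1})^{1/2}\ge2^n$, and
that the $n$th block of eigenvalues occupies its own band $\mathbb A_l$
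with $\omega(l)\ge n$.

The inner product of the sequences $(CA^me_{n,k})_{m\ge0}$ and
$(CA^me_{n',k'})_{m\ge0}$ is
$\sqrt{s_ns_{n'}}/(1-\lambda_{n,k}\overline{\lambda_{n',k'}})$. As
$s_n\to0$, it tends to zero if $n'<n$. If $n'=n$, it tends to
\[
 \frac1{2+2\pi i(k-k')}
 =\int_0^1e^{-2\pi i(k-k')u}\frac{e^{-2u}}{1-e^{-2}}\,du .
\]
The weight in this integral lies in $[\frac17,2]$, so the limiting
blocks have spectrum in this interval. We require also that the full
matrix be within $\frac1{14}$ of their direct sum in Hilbert--Schmidt
norm. Then $(A,C)$ is observable.

\emph{(i)}
Let $\mu$ be admissible with bounds $\alpha,\beta$. The component of
$(A^t)^*f$ in the $n$th block is
$g_n(t)=\sqrt{s_n}\,e^{-s_nt}(e^{2\pi iks_nt})_{k\in E_n}$. The upper
frame bound for a basis vector gives
\begin{equation}\label{eq:ring-bessel}
 \sum_{t\in T}w_ts_ne^{-2s_nt}\le\beta,\qquad n\ge n_1 .
\end{equation}
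Put $\tau_n=(s_ns_{n+1})^{-1/2}$, so that $s_n\tau_n=u_n$ and
$s_{n+1}\tau_n=1/u_n$. Using \eqref{eq:ring-bessel} for $n+1$ and for
$n$, respectively, we obtain
\begin{align}
 \sum_{t>\tau_n}w_t\|g_n(t)\|^2
 &\le n\beta u_n^2e^{-2(u_n-1/u_n)}\longrightarrow0,\label{eq:late}\\
 \sum_{t\le\tau_{n-1}}w_t\|g_n(t)-e^{-s_nt}g_n(0)\|^2
 &\le n\beta(2\pi n/u_{n-1})^2\longrightarrow0.\label{eq:early}
\end{align}
Thus, for large $n$, the vectors $\sqrt{w_t}\,g_n(t)$ with
$\tau_{n-1}<t\le\tau_n$, together with one multiple of $g_n(0)$, form a
frame for $\mathbb C^{E_n}$ with bounds $\alpha/2,2\beta$.
Lemma~\ref{lem:finite-KNO} gives $\eta>0$ such that
\[
 N_\mu(\tau_n)-N_\mu(\tau_{n-1})+1\ge(1+\eta)|E_n|
\]
for all large $n$. Now
$M_n:=m_A(\tau_n)=\sum_{n_1\le n'\le n}|E_{n'}|\sim|\Omega|n^2/2$.
Summation gives $N_\mu(\tau_n)\ge(1+\eta)M_n-n-O(1)$. Since
$M_{n+1}/M_n\to1$, assertion (i) follows by monotonicity.

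\emph{(ii)}
Suppose that such a Riesz basis exists. The unit vectors
$(A^t)^*f/\|(A^t)^*f\|$ depend continuously on $t$, and those with
$t\in T$ are uniformly separated. So $T$ is locally finite, and the
basis comes from an admissible design $\mu$. By
\eqref{eq:ring-bessel}, $\sum_{t\le\tau_n}w_t\le e^2\beta/s_{n+1}$.
Hence
\[
 \sum_{t\le\tau_n}w_t\sum_{n'\ge n+2}\|g_{n'}(t)\|^2
 \le\frac{e^2\beta}{s_{n+1}}\sum_{n'\ge n+2}n's_{n'}\longrightarrow0 .
\]
Let $V_n$ be the span of $g_{n+1}(0)$ and the blocks with index at most
$n$. It has dimension $M_n+1$. By the last estimate and
\eqref{eq:early}, the squared distances to $V_n$ of the basis vectors
with $t\le\tau_n$ have a sum that tends to zero. For large $n$, the
lower Riesz bound shows that their projections onto $V_n$ are linearly
independent. Thus $N_\mu(\tau_n)\le m_A(\tau_n)+1$, which contradicts
(i).
\end{proof}

Both theorems of this section concern classes of systems. They do not
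assert that every individual orbit frame violating \eqref{eq:B} lacks a
rescaled Riesz basis. A criterion for an individual orbit would have to
involve the arguments of the eigenvalues, and we leave this question
open.

\end{document}
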